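\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cpm}{c_{\rm pm}}
\newcommand{\chyp}{c_{\rm hyp}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Sharp asymptotics for negative chemotaxis waves]{Sharp asymptotics for the speed-up of traveling waves by negative chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal speed of Fisher--KPP fronts with repulsive chemotaxis in terms of the rescaled diffusivities $\eps$ of the population and $\nu$ of the chemical. Griette, Henderson and Turanova bounded its limit inferior from below by the speed of a porous medium wave as $\nu\to0$, and of a hyperbolic wave as $\eps\to0$. We determine the first correction in both limits, uniformly in the other parameter. In the porous medium limit it is an explicit multiple of $\nu$. In the hyperbolic limit it is $(1+o(1))(A(\nu)\sqrt\eps+\sqrt2\,\eps)$. The coefficient $A$ comes from a viscous layer at the jump of the hyperbolic wave. It behaves like an explicit multiple of $\nu^{5/4}$ as $\nu\to0$ and tends to $2$ as $\nu\to\infty$. This gives the order of the effect of diffusion on the speed for all parameter values.
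\end{abstract}

\maketitle

\section{Introduction}

A population that diffuses, grows logistically and avoids a chemical of its own making is modeled by
\begin{equation}\label{e.model}
U_t+\chi(V_xU)_x=U_{xx}+U(1-U),\qquad -dV_{xx}=U-V,
\end{equation}
with $\chi<0$ and $d>0$. Let $\bar c$ be the least speed of a traveling wave joining $U=1$ to $U=0$. Without chemotaxis $\bar c=2$, and strong repulsion makes $\bar c$ large \cite{Henderson,GHT}. Our aim is to quantify this speed-up.

Following Griette, Henderson and Turanova \cite{GHT}, we measure lengths and speeds in units of $\sqrt{|\chi|}$ and set $\eps=1/|\chi|$ and $\nu=d/|\chi|$. Traveling waves then solve
\begin{equation}\label{e.tw}\tag{TW}
\eps u''+cu'+(uv')'+u(1-u)=0,\qquad -\nu v''=u-v,\qquad u(-\infty)=1,\quad u(+\infty)=0 .
\end{equation}
We write $c^*(\eps,\nu)=\bar c/\sqrt{|\chi|}$ for their minimal speed. Setting $\nu=0$ gives a porous medium equation, with minimal speed $\cpm(\eps)$. Setting $\eps=0$ gives a hyperbolic Keller--Segel equation, with minimal speed $\chyp(\nu)$. The main results of \cite{GHT} on the speed are
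\begin{equation}\label{e.GHT}
\liminf_{(\eps',\nu)\to(\eps,0)}c^*(\eps',\nu)\ge\cpm(\eps),\qquad
\liminf_{(\eps,\nu')\to(0,\nu)}c^*(\eps,\nu')\ge \chyp(\nu),
\end{equation}
together with partially matching upper bounds. We replace each inequality in \eqref{e.GHT} by a two-term expansion that is uniform in the other parameter.

\subsection*{Heuristics and summary of main results}
The slowest hyperbolic wave jumps to $0$ from a height $\theta$. Diffusion spreads the jump over a layer of some width $\ell$. Since $u(1-u)$ is concave, this increases the total growth $\int u(1-u)$, which equals the speed, by an amount of order $\theta^2\ell$. In the frame of the wave, the drift ahead of the jump points back toward it and grows linearly with some slope $a$. Balancing it against diffusion suggests $\ell=\sqrt{\eps/a}$. For small $\nu$ one has $\theta\approx\sqrt{\nu/2}$ and $a\approx1/\sqrt{2\nu}$, so the layer should contribute a term of order $\nu^{5/4}\sqrt\eps$. Diffusion in the smooth part of the wave should contribute a term of order $\eps$. We prove the following.

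\begin{description}
\item[Theorem \ref{t.pm}] As $\nu\to0$, $c^*=\cpm(\eps)+B(\eps)\nu+o(\nu)$ uniformly in $\eps\ge0$, with $B$ explicit.
\item[Theorem \ref{t.hyp}] As $\eps\to0$, $c^*-\chyp(\nu)\sim A(\nu)\sqrt\eps+\sqrt2\,\eps$ uniformly in $\nu>0$. Moreover, for all $\eps,\nu>0$, this difference is comparable to $\min\{\eps,\sqrt\eps\}+\min\{1,\nu\}^{5/4}\sqrt\eps$.
\end{description}

\section{Background and main results}

\subsection{Preliminaries}
Throughout, $f(u)=u(1-u)$ and $\sigma=\sqrt\eps$. The letters $C$ and $\gamma$ denote positive constants that may change from line to line. The bounded solution of the second equation in \eqref{e.tw} is
\[
v=K*u,\qquad K(x)=\frac1{2\sqrt\nu}\,e^{-|x|/\sqrt\nu}.
\]
For $\eps>0$, a \emph{wave} is a bounded nonnegative classical solution of \eqref{e.tw}. For $\eps=0$ we use the notion of solution in \cite[Definition 2.2]{GHT}, and we set $c^*(0,\nu)=\chyp(\nu)$. We need two facts about the case $\eps=0$.
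\begin{enumerate}[(H1)]
\item Every wave has $c>0$ and is either smooth, with $c+v'>0$ on $\R$, or \emph{sharp}. After a translation, a sharp wave is positive and smooth on $(-\infty,0)$, vanishes on $(0,\infty)$, and satisfies
\[
c+v'>0\ \text{ on }\R\setminus\{0\},\qquad c+v'(0)=0,\qquad u(0^-)=\frac{\nu+v(0)}{\nu+1}.
\]
See \cite[Proposition 2.3]{GHT}.
\item A sharp wave exists for every $\nu>0$. The speed of any sharp wave lies between $\sqrt\nu/(2\nu+1)$ and $1/(2\sqrt\nu)$. See \cite[Theorem 2.6 and Proposition 2.4]{GHT} and \cite{FGM}.
\end{enumerate}
The porous medium speed is known \cite{Aronson,KSI}:
\[
\cpm(\eps)=\tfrac1{\sqrt2}+\sqrt2\,\eps\quad(\eps\le\tfrac12),\qquad \cpm(\eps)=2\sqrt\eps\quad(\eps\ge\tfrac12).
\]

\subsection{The porous medium regime}
Let $B(\eps)=0$ for $\eps\ge1/2$, let $B(0)=-5/(4\sqrt2)$, and let
\begin{equation}\label{e.B}
B(\eps)=\frac{18(1+\eps)^2(1+1/\eps)^{2\eps}-142\eps^2-126\eps-23}{4\sqrt2\,(1+2\eps)}\qquad\text{for }0<\eps<\tfrac12 .
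\end{equation}
This function is continuous on $[0,\infty)$.

\begin{theorem}\label{t.pm}
There is a universal $C$ such that $|c^*(\eps,\nu)-\cpm(\eps)|\le C\nu$ for all $\eps\ge0$ and $\nu>0$. Moreover,
\[
\lim_{\nu\to0}\ \sup_{\eps\ge0}\ \Big|\frac{c^*(\eps,\nu)-\cpm(\eps)}{\nu}-B(\eps)\Big|=0 .
\]
In particular, $\chyp(\nu)=\frac1{\sqrt2}-\frac5{4\sqrt2}\nu+o(\nu)$.
\end{theorem}

The proof rests on an exact formula for $c^*-\cpm$, obtained by integrating \eqref{e.tw} against $e^{\sqrt2x}$. It does not use ellipticity, which is why it remains effective as $\eps\to0$.

\subsection{The hyperbolic regime}
Set
\[
I=\int_0^1\sqrt{2(z-1-\log z)}\dd z,\qquad A_0=3\cdot2^{-3/4}I\approx1.38 .
\]

\begin{theorem}\label{t.hyp}
There is a continuous function $A:(0,\infty)\to(0,2)$ with the following properties.
\begin{enumerate}[(i)]
\item The minimal speeds satisfy
\[
\lim_{\eps\to0}\ \sup_{\nu>0}\ \Big|\frac{c^*(\eps,\nu)-\chyp(\nu)}{A(\nu)\sqrt\eps+\sqrt2\,\eps}-1\Big|=0 .
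\]
\item $A(\nu)\sim A_0\nu^{5/4}$ as $\nu\to0$, and $A(\nu)\to2$ as $\nu\to\infty$.
\item For all $\eps,\nu>0$ we have $A(\nu)\sqrt\eps\le c^*(\eps,\nu)-\chyp(\nu)\le2\sqrt\eps$. Moreover, with a universal $C$,
\[
\frac1C\le\frac{c^*(\eps,\nu)-\chyp(\nu)}{\min\{\eps,\sqrt\eps\}+\min\{1,\nu\}^{5/4}\sqrt\eps}\le C .
\]
\end{enumerate}
\end{theorem}

Thus, for small $\nu$, the rate of convergence changes from $\sqrt\eps$ to $\eps$ at $\eps\approx\nu^{5/2}$. Proposition \ref{p.fixed} expresses $A(\nu)$ through the sharp wave and an ODE for the layer. We do not have a closed form for $A$, and we do not estimate the rates of the limits in the two theorems.

The proof uses a comparison principle for the mass $\int_x^\infty u$, which bounds $c^*$ from both sides by means of test profiles. Ours are mollifications of the sharp wave, with a mollifier adapted to the layer. Their error is distributed unevenly along the wave, so we add a corrector that makes it constant to leading order. As $\nu\to0$ the layer is too thin for the error to be expanded to the required accuracy. We then take it slightly too wide or too narrow, so that the error inside it has a sign.

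\subsection{Related work}
Henderson \cite{Henderson} proved that $\bar c=2$ for weak chemotaxis, and studied the regime $1\ll|\chi|\ll d$. Besides \eqref{e.GHT}, the paper \cite{GHT} identifies the limit $1/\sqrt2$ as $\eps,\nu\to0$, and bounds the limit superior in the hyperbolic regime by the speed of a sharp wave. Hyperbolic waves were first constructed in \cite{FGM,GMZ}. Shen \cite{Shen} constructs monotone waves of \eqref{e.model} above an explicit speed.

The result closest to Theorem \ref{t.pm} is due to Avery, Holzer and Scheel \cite{AHS}. For $\eps$ in a compact subset of $(0,\infty)$ and small $\nu$, they construct marginally stable fronts by geometric singular perturbation theory. They show that the pushed ones have speed $\cpm+B\nu+O(\nu^2)$, so the formula \eqref{e.B} is theirs. Our remainder is weaker in that range, but Theorem \ref{t.pm} concerns the minimal speed among all waves and is uniform down to $\eps=0$. We know of no earlier result on the correction to the speed in the hyperbolic regime.

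Several tools are adapted from elsewhere. The bounds in Lemma \ref{l.minmax} are nonlocal versions of the min--max principle of Hadeler and Rothe \cite{HR}. The cumulative mass is a classical variable in chemotaxis \cite{JL}, and we combine it with the sliding method \cite{BN}. Exponential moments are used for Burgers--FKPP fronts in \cite{AHR}. The slab construction and the inequalities at local extrema follow \cite{Henderson,GHT}.

\subsubsection*{The results in the original variables}
Each row below is uniform over all parameters in its regime. The last row follows from Theorem \ref{t.hyp}(ii) and (iii).
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Regime & Minimal speed $\bar c$ & Reference\\ \hline
$d/|\chi|\to0$ & $\sqrt{|\chi|}\,\cpm(1/|\chi|)+\big(B(1/|\chi|)+o(1)\big)d/\sqrt{|\chi|}$ & Theorem \ref{t.pm}\\ \hline
$|\chi|\to\infty$ & $\sqrt{|\chi|}\,\chyp(d/|\chi|)+A(d/|\chi|)+o(1)$ & Theorem \ref{t.hyp}\\ \hline
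$d/|\chi|\to\infty$ & $\sqrt{|\chi|}\,\chyp(d/|\chi|)+2+o(1)$ & Theorem \ref{t.hyp}\\ \hline
\end{tabular}
\end{center}

\section{A few preliminary facts}

\subsection{Monotonicity}
We use the notation
\[
P=-u',\qquad b=-v'=K*P,\qquad J(x)=\int_x^\infty f(u),\qquad h=1+\frac v\nu-\Big(1+\frac1\nu\Big)u .
\]
The first equation in \eqref{e.tw} can then be written as
\begin{equation}\label{e.tw2}
\eps u''+(c-b)u'+uh=0 .
\end{equation}

\begin{lemma}\label{l.mono}
Let $\eps\ge0$. Every wave satisfies $u<1$, and $u'<0$ on $\{u>0\}$. Moreover, $0<b\le c$, $b\le v/\sqrt\nu$, $|u-v|\le\sqrt\nu\,b$, and
\begin{equation}\label{e.int}
\eps P+ub+J=cu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e.tw2}, $h\ge0$ at local maxima of $u$ in $\{u>0\}$, and $h\le0$ at local minima. For a sharp wave we work on $(-\infty,0]$ with $u(0):=u(0^-)$, and $h(0)=0$ by (H1). If $u\ge1$ somewhere, then $\sup u$ is attained. At such a point $h\ge0$ and $v<u$, which force $u<1$. Hence $u<1$ everywhere.

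Let $z=1-u$ and $y=1-v$, so that $\nu h=(1+\nu)z-y$. Suppose that $z(x)>z(x')$ for some $x<x'$. Let $x_2$ minimize $z$ to the right of $x$, and let $x_1$ maximize $z$ on $(-\infty,x_2]$. Then $x_1<x_2$ and
\[
y(x_2)\le(1+\nu)z(x_2)<(1+\nu)z(x_1)\le y(x_1).
\]
So the maximum of $y$ on $(-\infty,x_2]$ is attained at an interior point $x_3$. There $z=y-\nu y''\ge y$, and therefore $z(x_3)\ge y(x_1)>z(x_1)$. This is a contradiction. Thus $P\ge0$ and $b>0$.

Differentiating \eqref{e.tw2} shows that $\eps P''+(c-b)P'=-ub/\nu<0$ at any zero of $P$ in $\{u>0\}$. Hence there is no such zero. Integrating \eqref{e.tw} from $+\infty$ gives \eqref{e.int}, and then $b\le c$. Finally, $v-\sqrt\nu\,b$ and $v+\sqrt\nu\,b$ are exponentially weighted averages of $u$ to the right and to the left of $x$. This gives the remaining bounds.
\end{proof}

\subsection{A comparison principle}
A \emph{profile} is a nonincreasing function $u$ with $u(-\infty)=1$, $u(+\infty)=0$ and $\int f(u)<\infty$. Its $P$ is a probability measure. We define its residual by
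\[
\cR_c[u]=\eps P+ub+J-cu .
\]
We call $u$ a \emph{subsolution} with speed $c$ if $\cR_c[u]\ge0$ in the sense of distributions, and a \emph{supersolution} if $\cR_c[u]\le0$.

\begin{lemma}\label{l.comp}
Let $\eps>0$. Let $u_1$ be a subsolution with speed $c_1$ that vanishes for large $x$, and let $u_2$ be a supersolution with speed $c_2$. Then $c_1\le c_2$.
\end{lemma}

\begin{proof}
Since $\eps P_2\le c_2u_2$, the function $u_2$ is Lipschitz and positive. The masses $M_i(x)=\int_x^\infty u_i$ are convex, and $M_i(x)+x$ has a finite limit at $-\infty$. Also $M_1=0<M_2$ for large $x$. We can therefore translate $u_2$ so that $N=M_2-M_1\ge0$ and $N$ vanishes at some $x_0\in[-\infty,\infty)$. Using $\nu K''=K-\delta_0$ and integrating by parts, we find
\begin{equation}\label{e.diff}
b_2-b_1=\frac{K*N-N}\nu,\qquad J_2-J_1=(1-u_1-u_2)N+\int_x^\infty N\dd(P_1+P_2).
\end{equation}

Suppose that $x_0=-\infty$. Average the two residuals over unit intervals tending to $-\infty$. With \eqref{e.diff}, this gives $c_1\le J_1(-\infty)\le J_2(-\infty)\le c_2$.

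Suppose that $x_0$ is finite. The convex function $M_1$ touches the $C^1$ function $M_2$ from below at $x_0$. Hence $u_1$ is continuous at $x_0$ and $u_1(x_0)=u_2(x_0)>0$. By \eqref{e.diff}, $b_2\ge b_1$ and $J_2\ge J_1$ at $x_0$. If $c_1>c_2$, subtracting the residuals gives $\eps N''=\eps(P_2-P_1)\le-\gamma$ near $x_0$. This is impossible at a minimum of $N$.
\end{proof}

For $c\ge2\sqrt\eps$, let $\lambda_-\le\lambda_+$ be the roots of $\eps\lambda^2-c\lambda+1$. The next result is proved in Section \ref{s.tech}.

\begin{proposition}\label{p.minimal}
Let $\eps>0$. Then $c^*\ge2\sqrt\eps$, and there is a wave with speed $c^*$ such that $u=O(e^{-\lambda x})$ as $x\to\infty$ for every $\lambda<\lambda_+$. Every supersolution has speed at least $c^*$. Every subsolution that vanishes for large $x$ has speed at most $c^*$.
\end{proposition}

\subsection{Level variables}
For a profile $u$ and $r\in(0,1)$, let $X(r)=\sup\{x:u(x)>r\}$. We call $u$ \emph{regular} if $X$ is locally absolutely continuous, and we then set $g=-X'$. Conversely, every $g\ge0$ with $\int_0^1fg<\infty$ defines a regular profile up to translation. A jump of $u$ corresponds to an interval on which $g=0$. Define
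\begin{equation}\label{e.Phi}
\Phi_\eps(r)=\frac{\eps}{rg(r)}+\int_0^1K\big(X(r)-X(s)\big)\dd s+\frac1r\int_0^rfg,
\end{equation}
where the first term is omitted when $\eps=0$. Away from jumps, $\Phi_\eps(r)-c$ is the value of $\cR_c[u]/u$ at $x=X(r)$. The middle term is the drift $b(X(r))$. Since
\[
K(X(r)-X(s))=K(0)\exp\Big(-\frac1{\sqrt\nu}\Big|\int_r^sg\Big|\Big),
\]
the drift is a convex and nonincreasing function of $g$. By Lemma \ref{l.mono}, every wave is regular and has $\Phi_\eps\equiv c$.

\begin{lemma}\label{l.minmax}
Let $\eps>0$ and let $u$ be a regular profile.
\begin{enumerate}[(i)]
\item If $X(0^+)<\infty$ and $X(1^-)=-\infty$, then $c^*\ge\essinf\Phi_\eps$.
\item $c^*\le\esssup\Phi_\eps$.
\item For every $\Lambda>0$, $c^*\le\esssup\big(\Phi_0+\min\{\eps/(rg),\sigma\Lambda\}\big)+\sigma/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $X$ sends null sets to null sets. The absolutely continuous part of $P$ has density $1/g(u)$ on $\{0<u<1\}$. So in (i), $u$ is a subsolution with speed $\essinf\Phi_\eps$.

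If $\Phi_\eps\le c$ a.e., then $g\ge\eps/(cr)$. Hence $u$ is Lipschitz and $\cR_c[u]\le0$ on $\{u<1\}$. On the half-line $\{u=1\}$, if there is one, $b$ is increasing and $J$ is constant, so the inequality persists. Thus (i) and (ii) follow from Proposition \ref{p.minimal}.

For (iii), apply (ii) to $g+\sigma/(\Lambda r)$. The drift does not increase, and the last term in \eqref{e.Phi} increases by at most $\sigma/\Lambda$.
\end{proof}

\begin{corollary}\label{c.basic}
Every sharp wave has speed $\chyp(\nu)$, and $\chyp(\nu)\le\sup\Phi_0$ for every regular profile. The quotient $(c^*(\eps,\nu)-\chyp(\nu))/\sqrt\eps$ lies in $[0,2]$ and is nondecreasing in $\eps$.
\end{corollary}

\begin{proof}
Let $c_0$ be the speed of a sharp wave. By Lemma \ref{l.minmax}(i) and (iii) with $\Lambda=1$,
\[
c_0\le c^*(\eps,\nu)\le\sup\Phi_0+2\sigma
\]
for every regular profile, and in particular for every hyperbolic wave. This proves all the claims except monotonicity.

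Let $g_0$ and $g_\eps$ belong to the sharp wave and to a wave of speed $c^*(\eps,\nu)$. Let $t\in(0,1)$ and $g=(1-t)g_0+tg_\eps$. Then $t^2\eps/(rg)\le t\eps/(rg_\eps)$. By the convexity of $\Phi_0$ in $g$ and Lemma \ref{l.minmax}(ii), we get $c^*(t^2\eps,\nu)\le(1-t)c_0+tc^*(\eps,\nu)$.
\end{proof}

We may therefore define
\begin{equation}\label{e.A}
A(\nu)=\lim_{\eps\to0}\frac{c^*(\eps,\nu)-\chyp(\nu)}{\sqrt\eps}=\inf_{\eps>0}\frac{c^*(\eps,\nu)-\chyp(\nu)}{\sqrt\eps}.
\end{equation}

\section{The porous medium scaling regime: proof of Theorem \ref{t.pm}}\label{s.pm}

\subsection{Preliminary identities}
Let $\eps\ge0$ and $\Pi=\eps u+\frac12(v^2-\nu b^2)$. For any wave, \eqref{e.int} gives $\Pi'=\eps u'+uv'=J-cu$. Hence the bounded function $D=J-\sqrt2\,\Pi$ satisfies
\begin{equation}\label{e.D}
D'+\sqrt2\,D=(\sqrt2\,c-1-2\eps)u+u^2-v^2+\nu b^2 .
\end{equation}
Integrating from $-\infty$ bounds $D$ on any half-line $(-\infty,x]$ by the supremum of the right side there.

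For the rest of this section, $\eps>0$ and $u$ is the wave of Proposition \ref{p.minimal}, with $c=c^*$.

\begin{lemma}\label{l.weighted}
Let $0<\lambda<\lambda_+$, $\nu\lambda^2\le1$ and $E=e^{\lambda x}$. Then $\int v^2E\le2\int u^2E$, and
\begin{align}
(c\lambda-\eps\lambda^2-1)\int uE&=\int\Big[\Big(\frac{\lambda^2}2+\nu\lambda^2-1\Big)v^2-\nu\Big(2+\frac{\lambda^2}2\Big)b^2-\nu^2b'^2\Big]E,\label{e.w1}\\
\int PbE&=\int\Big[\Big(1-\frac{\nu\lambda^2}2\Big)b^2+\nu b'^2\Big]E.\label{e.w2}
\end{align}
\end{lemma}

\begin{proof}
The first claim is Young's inequality, because $\int Ke^{\lambda x/2}=(1-\nu\lambda^2/4)^{-1}\le4/3$. The decay of $u$ and the bounds $P\le cu/\eps$ and $b\le v/\sqrt\nu$ justify all integrations by parts below. Multiply \eqref{e.tw} by $E$ and use $uv'=\frac12(v^2-\nu b^2)'$ to obtain
\[
(c\lambda-\eps\lambda^2-1)\int uE=\int\Big[\frac{\lambda^2}2(v^2-\nu b^2)-u^2\Big]E .
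\]
Since $u=v-\nu v''$, we have $\int u^2E=\int[(1-\nu\lambda^2)v^2+2\nu b^2+\nu^2b'^2]E$. This gives \eqref{e.w1}. The identity \eqref{e.w2} follows from $P=b-\nu b''$.
\end{proof}

\subsection{Proof of Theorem \ref{t.pm}}
By Corollary \ref{c.basic} and the continuity of $B$, the case $\eps=0$ follows from the case $\eps>0$.

\smallskip\noindent\textbf{Step one: the range $\eps\ge1/2$.}
Let $\bar\lambda=(\frac12+\nu)^{-1/2}$. The right side of \eqref{e.w1} is nonpositive for $\lambda\le\bar\lambda$, while the left side is positive for $\lambda\in(\lambda_-,\lambda_+)$. Hence, whenever $c>2\sqrt\eps$,
\begin{equation}\label{e.pushed}
\bar\lambda\le\lambda_-<1/\sqrt\eps,\qquad c=\eps\lambda_-+1/\lambda_- .
\end{equation}
In particular, $c^*=2\sqrt\eps$ if $\eps\ge\frac12+\nu$.

For $\nu\ge1/2$, both $c^*$ and $\cpm$ lie in $[2\sqrt\eps,2\sqrt\eps+1/\sqrt2]$, by Corollary \ref{c.basic} and (H2). So we assume from now on that $\nu\le1/2$, which gives $\bar\lambda\ge1$. If $\eps\ge1/2$ and $c>2\sqrt\eps$, then \eqref{e.pushed} gives
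\[
c-2\sqrt\eps=(1-\sqrt\eps\lambda_-)^2/\lambda_-\le\nu^2.
\]
This proves the theorem for $\eps\ge1/2$. If $\eps<1/2$, then \eqref{e.pushed} gives $c\le2$.

\smallskip\noindent\textbf{Step two: a formula for $\eps<1/2$.}
Now $\lambda_+\ge1/\sqrt\eps>\sqrt2$. With $E=e^{\sqrt2x}$, the identity \eqref{e.w1} reads
\begin{equation}\label{e.exact}
c^*-\cpm(\eps)=\frac\nu{\sqrt2}\,Q,\qquad Q=\frac{\int(2v^2-3b^2-\nu b'^2)E}{\int uE}.
\end{equation}
By Lemma \ref{l.weighted}, the bound $b\le2$ and the identity $\int PE=\sqrt2\int uE$,
\begin{equation}\label{e.Qbound}
|Q|\int uE\le C\int(u^2+Pb)E\le C\int uE .
\end{equation}
This proves the first claim of the theorem. It remains to show that $Q_n\to\sqrt2B(\eps)$ whenever $\nu_n\to0$, $\eps_n\in(0,\frac12)$ and $\eps_n\to\eps$. We may pass to subsequences.

\smallskip\noindent\textbf{Step three: the limiting profile.}
Normalize $u_n(0)=\delta\in(0,1)$, which does not affect $Q_n$. Since $|u_n-v_n|\le2\sqrt{\nu_n}$, the right side of \eqref{e.D} is $O(\sqrt{\nu_n})$, and so is $D_n$. Thus
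\begin{equation}\label{e.F}
F_n:=\eps_nP_n+u_nb_n=c_nu_n-J_n=f(u_n)/\sqrt2+O(\sqrt{\nu_n}).
\end{equation}
The $v_n$ are $2$-Lipschitz. Along a subsequence, $u_n$ and $v_n$ therefore converge locally uniformly to some $U$ with $U(0)=\delta$ and $-(\eps+U)U'=f(U)/\sqrt2$. Solving this equation shows that the inverse $X_U$ of $U$ satisfies
\begin{equation}\label{e.EX}
E(X_U(r))=\text{const}\cdot r^{-2\eps}(1-r)^{2+2\eps}.
\end{equation}

Suppose that $\eps=1/2$. Then $\sqrt2\int UE=\int_0^1E(X_U)\dd r=\infty$, so $\int u_nE\to\infty$ by Fatou's lemma. We have $P_n\le Cu_n$, and hence $b_n\le Cv_n$. So \eqref{e.Qbound} gives
\[
|Q_n|\int u_nE\le C\int u_n^2E\le C+C\delta\int u_nE,
\]
with $C$ independent of $\delta$. As $\delta$ is arbitrary, $Q_n\to0=B(1/2)$.

\smallskip\noindent\textbf{Step four: the case $\eps<1/2$.}
Choose $\lambda>\sqrt2$ with $\cpm(\eps)\lambda-\eps\lambda^2-1>0$. For large $n$, \eqref{e.w1} gives
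\[
\int u_ne^{\lambda x}\le C\int u_n^2e^{\lambda x}\le C+C\delta\int u_ne^{\lambda x}.
\]
Fix $\delta$ so small that the last term can be absorbed. Then $\int u_ne^{\lambda x}$, $\int v_n^2e^{\lambda x}$ and $\int_0^1e^{\lambda X_n}\dd r$ are bounded. Hence $\int u_nE\to\int UE$ and $\int v_n^2E\to\int U^2E$, and the functions $E(X_n)$ are uniformly integrable on $(0,1)$. Since $0\le F_n/u_n\le2$, \eqref{e.F} yields
\[
\int\Big(\eps_n\frac{P_n^2}{u_n}+P_nb_n\Big)E=\int_0^1\frac{F_n(X_n)}rE(X_n)\dd r\longrightarrow\int_0^1\frac{1-r}{\sqrt2}E(X_U)\dd r=\int\Big(\eps\frac{U'^2}U+U'^2\Big)E .
\]
By \eqref{e.w2}, the left side is the sum of $\eps_n\int P_n^2E/u_n$, $(1-\nu_n)\int b_n^2E$ and $\nu_n\int b_n'^2E$. By weak lower semicontinuity, the lower limits of the first two terms are at least the corresponding terms on the right. Therefore $\int b_n^2E\to\int U'^2E$ and $\nu_n\int b_n'^2E\to0$. It follows that
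\[
Q_n\to\frac{\int(2U^2-3U'^2)E}{\int UE}.
\]

Let $\langle\cdot\rangle$ be the mean with respect to the density proportional to $r^{-2\eps}(1-r)^{2\eps}$ on $(0,1)$. By \eqref{e.EX}, the integrals $\int UE$, $\int U^2E$ and $\int U'^2E$ are a common multiple of
\[
\langle(r+\eps)(1-r)\rangle,\qquad\langle r(r+\eps)(1-r)\rangle,\qquad\tfrac12\langle r(1-r)^3/(r+\eps)\rangle .
\]
We use the moments of the Beta distribution and the formula $2\eps\langle(r+\eps)^{-1}\rangle=(1+1/\eps)^{2\eps}-1$, which follows from the substitution $t=(1-r)/r$. They give
\[
\frac{\int U^2E}{\int UE}=\frac{1-2\eps}2,\qquad
\frac{\int U'^2E}{\int UE}=\frac{3\big[3+14\eps+14\eps^2-2(1+\eps)^2(1+1/\eps)^{2\eps}\big]}{4(1+2\eps)},
\]
where $(1+1/\eps)^{2\eps}$ is read as $1$ when $\eps=0$. Hence $Q_n\to\sqrt2B(\eps)$. \qed

\section{The hyperbolic scaling regime: the viscous layer}\label{s.layer}

From now on, $(c_0,u_0,v_0)$ is a sharp wave with its jump at the origin, so that $c_0=\chyp(\nu)$. We set
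\[
\theta=u_0(0^-),\qquad a=c_0/\sqrt\nu,\qquad q=c_0-b_0,\qquad H=\mathbf 1_{\{x<0\}} .
\]
We write $P_0$ for the function equal to $-u_0'$ on $x<0$ and to $0$ on $x>0$. We also write $q_-=qH$ and $q_+=q-q_-$.

On $x>0$, the function $v_0$ is a decaying exponential. Together with (H1), this gives
\begin{equation}\label{e.q}
v_0(0)=c_0\sqrt\nu,\qquad\theta=\frac{\nu+c_0\sqrt\nu}{1+\nu},\qquad q_+=c_0(1-e^{-x/\sqrt\nu})_+,\qquad q'(0^-)=-(1-\theta).
\end{equation}
The following estimates are proved in Section \ref{s.tech}.

\begin{lemma}\label{l.sharp}
On $x<0$ we have $0<q\le|x|$, $|q'|\le4$ and $P_0\le C$, where $C$ depends only on an upper bound for $\nu$. As $\nu\to0$,
\begin{equation}\label{e.P0}
P_0=(1-u_0)/\sqrt2+O(\sqrt\nu)\qquad\text{uniformly on }x<0 .
\end{equation}
\end{lemma}

\subsection{Mollifying the sharp wave}
We use profiles $Z$ of two kinds, which we call \emph{layers}.
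\begin{itemize}
\item A \emph{compact layer} is $C^1$ on an interval $[-Y,0]$, with $Z'<0$ there, $Z(-Y)=1$ and $Z(0)>0$. It equals $1$ to the left of this interval and $0$ to the right.
\item An \emph{exponential layer} is $C^1$ on $\R$ with $Z'<0$. On $y\le0$, both $1-Z$ and $-Z'$ are comparable to $e^{\alpha y}$. On $y\ge0$, both $Z$ and $-Z'$ are comparable to $e^{-\beta y}$. Here $\alpha,\beta>0$.
\end{itemize}
Let $\rho=-Z'$, a probability measure, and let $\rho_\ell$ be its dilation by a factor $\ell\in(0,1]$. Then
\[
\Omega(y):=\int_{-\infty}^y(1-Z)=(\rho*t_+)(y),\qquad\int_y^\infty Z=(\rho*t_-)(y),
\]
where $t_\pm=\max\{\pm t,0\}$. Our test profiles are the functions $u=\rho_\ell*u_0$. They are regular, because $-u'=\theta\rho_\ell+\rho_\ell*P_0$ is locally bounded below on $\{u>0\}$.

\begin{lemma}\label{l.res}
Let $u=\rho_\ell*u_0$ and $y=x/\ell$. Then $0\le u-\theta Z(y)\le C\ell\int_y^\infty Z$, and
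\begin{equation}\label{e.res}
\begin{split}
\cR_{c_0}[u]={}&\eps\theta\rho_\ell-u\,(\rho_\ell*q_+)+\theta(1-Z)\,(\rho_\ell*q_-)\\
&+\theta^2\ell\int_y^\infty Z(1-Z)+\eps\rho_\ell*P_0+O(\ell^2Z(y)).
\end{split}
\end{equation}
The constants depend only on $Z$ and on an upper bound for $\nu$.
\end{lemma}

\begin{proof}
Write $u_0=\theta H+\tilde u$. Then $\tilde u$ is monotone and Lipschitz, and $0\le\tilde u\le Cx_-$. This gives the first claim. Define
\begin{align*}
\Cov(\varphi,\psi)&=\rho_\ell*(\varphi\psi)-(\rho_\ell*\varphi)(\rho_\ell*\psi)\\
&=\frac12\iint\big(\varphi(x-s)-\varphi(x-t)\big)\big(\psi(x-s)-\psi(x-t)\big)\rho_\ell(\mathrm ds)\rho_\ell(\mathrm dt).
\end{align*}
Since $J_0=u_0q$ and $b=c_0-\rho_\ell*q$, we have the exact identity
\[
\cR_{c_0}[u]=\eps P+\Cov(u_0,q)+\int_x^\infty\Cov(u_0,u_0).
\]
Here $\Cov(u_0,q_+)=-u\,(\rho_\ell*q_+)$, $\Cov(H,q_-)=(1-Z)(\rho_\ell*q_-)$ and $\Cov(H,H)=Z(1-Z)$. The terms left over are
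\[
\Cov(\tilde u,q_-)+\int_x^\infty\big(2\theta\Cov(H,\tilde u)+\Cov(\tilde u,\tilde u)\big).
\]
By the double integral formula they are $O(\ell^2)$, since $\tilde u$ and $q_-$ are Lipschitz while $H$ and $\tilde u$ have variation at most $1$. This suffices for $y\le0$. For $y>0$ they vanish if $Z$ is compact. If $Z$ is exponential, they are $O(\ell^2Z)$, because $0\le\tilde u,q_-\le Cx_-$ and $\rho*(t_-^j)\le CZ$ on $y>0$ for $j=1,2$.
\end{proof}

Let $Z$ be compact, let $\ell=\sigma$, and let $\nu$ stay in a compact subset of $(0,\infty)$. By \eqref{e.q} and Lemma \ref{l.sharp}, $q_+=ax_++O(x^2)$ and $q_-=(1-\theta)x_-+O(x^2)$. Hence \eqref{e.res} becomes
\begin{equation}\label{e.res2}
\cR_{c_0}[u]=\begin{cases}\sigma u\,\big(\cI[Z](y)+O(\sigma)\big),&-\sigma Y<x<0,\\[2pt] \sigma\theta^2\int Z(1-Z)+O(\sigma^2),&x<-\sigma Y,\end{cases}
\end{equation}
where
\[
\cI[Z]=-\frac{Z'}Z-a\Omega+(1-\theta)\frac{1-Z}Z\int_y^0Z+\frac\theta Z\int_y^0Z(1-Z).
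\]

\subsection{The inner and outer problems}
Making $\cI[Z]$ constant leads to the system
\begin{equation}\label{e.inner}
Z''+\omega Z'+(1+a)Z(1-Z)=0,\qquad\omega'=a-(1+a-\theta)Z .
\end{equation}
The next lemma is also proved in Section \ref{s.tech}.

\begin{lemma}\label{l.inner}
For each $\delta\in(0,1)$ there is a solution $(Z_\delta,\omega)$ of \eqref{e.inner} on $(-\infty,0]$ with
\[
Z_\delta'<0,\qquad Z_\delta(-\infty)=1,\qquad Z_\delta(0)=\delta,\qquad\Lambda_\delta:=\omega(0)=-Z_\delta'(0)/\delta .
\]
The number $W_\delta=\theta\int_{-\infty}^0Z_\delta(1-Z_\delta)$ is finite, and $\Lambda_\delta\to\infty$ as $\delta\to0$. Let $Z$ be the compact layer equal to $Z_\delta/Z_\delta(-Y)$ on $[-Y,0]$. As $Y\to\infty$, we have $\theta\int Z(1-Z)\to W_\delta$ and $\sup_{(-Y,0)}|\cI[Z]-W_\delta|\to0$.
\end{lemma}

For this layer, \eqref{e.res2} says that $\Phi_\eps-c_0\approx\sigma\theta W_\delta/\max\{r,\theta\}$. To remove the dependence on $r$, we linearize the hyperbolic residual. For $w\in C_c^\infty(-\infty,0)$, let $b[w]=-K'*w$ and
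\[
\cL w=-qw+u_0\,b[w]+\int_x^0(1-2u_0)w\ \in C([-\infty,0]).
\]

\begin{lemma}\label{l.outer}
There is a unique number $\kappa$ such that $\kappa u_0-1$ lies in the uniform closure of the range of $\cL$. Moreover, $\kappa\ge1$.
\end{lemma}

\begin{proof}
For small $t>0$, the function $u_0+tw$ is a regular profile, because $P_0>0$ on the support of $w$. It has $\Phi_0=c_0+t\cL w/u_0+O(t^2)$, where the levels inside the jump take the value at $x=0^-$. By Corollary \ref{c.basic}, the closure of the range therefore contains no strictly negative function. In particular, it does not contain $\pm u_0$. It is thus enough to show that the closure has codimension at most one. Then $\kappa$ exists and is unique, and $\kappa<1$ would make $\kappa u_0-1$ strictly negative.

Let $m$ be a finite signed measure on $[-\infty,0]$ that annihilates the range. Set $\psi(x)=m([-\infty,x])$ and $\varphi=K*(u_0m|_{(-\infty,0]})$. Then $\psi$, $\varphi$ and $\varphi'$ are bounded, and on $(-\infty,0)$ they solve
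\[
q\psi'=\varphi'+(1-2u_0)\psi,\qquad\nu\varphi''=\varphi-u_0\psi'.
\]
This is a regular linear system of order three. Its coefficients converge as $x\to-\infty$, and the limiting characteristic equation is $(1+c_0\lambda)(1-\nu\lambda^2)=\lambda^2$. This equation has one root in each of $(-\infty,-\nu^{-1/2})$, $(-\nu^{-1/2},0)$ and $(0,\nu^{-1/2})$. By the roughness of exponential dichotomies \cite{Coppel}, the solutions bounded at $-\infty$ form a one-dimensional space.

Finally, $(\psi,\varphi)$ determines $m$. Indeed, if $\psi=0$ on $x<0$, then $m$ is an atom at $0$, and $\varphi=0$ forces this atom to vanish.
\end{proof}

\subsection{The coefficient $A(\nu)$}

\begin{proposition}\label{p.fixed}
If $\eps_n\to0$ and $\nu_n\to\nu\in(0,\infty)$, then $(c^*(\eps_n,\nu_n)-\chyp(\nu_n))/\sqrt{\eps_n}\to A(\nu)$. For every $\delta\in(0,1)$,
\begin{equation}\label{e.Aformula}
\kappa\theta W_\delta\le A(\nu)\le\kappa\theta W_\delta+1/\Lambda_\delta .
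\end{equation}
In particular, $A$ is continuous and positive, and $A(\nu)=\kappa\theta\lim_{\delta\to0}W_\delta$.
\end{proposition}

\begin{proof}
Let $u_{0,n}$ be sharp waves for $\nu_n$. On $x<0$ they are monotone and uniformly Lipschitz. They satisfy $1-u_{0,n}\le C/|x|$, because $\int f(u_{0,n})=\chyp(\nu_n)$ is bounded and $\theta_n\ge\gamma$. Along a subsequence they converge uniformly, and by \eqref{e.tw2} in $C^1_{\rm loc}(-\infty,0)$, to a sharp wave $u_0$ for $\nu$. We take $a$, $\theta$, $\cL$ and $\kappa$ from this limit.

Fix $\delta$ and $\eta>0$. Choose a compact layer $Z$ as in Lemma \ref{l.inner} with both errors at most $\eta$. Choose $w$ with $|\cL w+1-\kappa u_0|\le\eta$. At $x=0$ this says that $b[w](0)=\kappa-1/\theta+O(\eta)$. Dropping the index $n$ from $\sigma$, consider
\[
u=\rho_\sigma*u_{0,n}+tw,\qquad t=\sigma\theta W_\delta .
\]
This is a regular profile for large $n$. Adding $tw$ changes the residual by $t\cL w+o(\sigma)$ on $x<-\sigma Y$, and by $tu\,(b[w](0)+o(1))$ on $(-\sigma Y,0)$. By \eqref{e.res2}, the quantity $\Phi_\eps-\chyp(\nu_n)$ equals
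\begin{align*}
\sigma\theta W_\delta(1+\cL w)/u_0+O(\eta\sigma)&\qquad\text{for }x<-\sigma Y,\\
\sigma W_\delta\big(1+\theta b[w](0)\big)+O(\eta\sigma)&\qquad\text{for }-\sigma Y<x<0,
\end{align*}
for large $n$, with constants depending only on $\delta$ and $u_0$. Both expressions equal $\sigma\kappa\theta W_\delta+O(\eta\sigma)$.

On the levels inside the jump of $u$ at $0$, we have $\Phi_\eps=\infty$ and $\Phi_0=b(0)$. Since $\eps P/u=\sigma\Lambda_\delta+o(\sigma)$ at $x=0^-$, we get
\[
b(0)+\sigma\Lambda_\delta=\chyp(\nu_n)+\sigma\kappa\theta W_\delta+O(\eta\sigma).
\]

Apply Lemma \ref{l.minmax}(i), and (iii) with $\Lambda=\Lambda_\delta$. Let $n\to\infty$ and then $\eta\to0$. We find that all limit points of the quotient in the statement lie in $[\kappa\theta W_\delta,\kappa\theta W_\delta+1/\Lambda_\delta]$. The same argument applies to the constant sequence $u_{0,n}=u_0$, for any sharp wave $u_0$, and gives \eqref{e.Aformula}. Letting $\delta\to0$ proves the convergence. The continuity of $A$ follows from this convergence and \eqref{e.A} by a diagonal argument.
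\end{proof}

\begin{lemma}\label{l.large}
We have $A(\nu)<2$ for all $\nu$, and $A(\nu)\to2$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e.A}, since $c^*=2\sqrt\eps$ for $\eps\ge\frac12+\nu$ by \eqref{e.pushed}.

Let $0<c<2$. The classical phase plane analysis gives a solution of $Z''+cZ'+f(Z)=0$ on $(-\infty,0]$ with $Z'<0$, $Z(-\infty)=1$ and $Z(0)=0$. It satisfies $-Z'+\int_y^0f(Z)=cZ+|Z'(0)|$. Restrict it to a long compact subinterval of $(-\infty,0)$, divide by its value at the left end, and translate. Because $|Z'(0)|>0$, this gives a compact layer with
\[
-Z'+\int_y^0f(Z)\ge cZ\quad\text{on }(-Y,0),\qquad\int f(Z)\ge c .
\]
By \eqref{e.res2} and Lemma \ref{l.minmax}(i), $A(\nu)\ge\min\{\inf\cI[Z],\theta^2c\}$. As $\nu\to\infty$, we have $a\to0$ and $\theta\to1$. Hence $\liminf A(\nu)\ge c$.
\end{proof}

\section{The joint limit and the proof of Theorem \ref{t.hyp}}\label{s.corner}

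\subsection{The main proposition and the proof of Theorem \ref{t.hyp}}

\begin{proposition}\label{p.corner}
As $\nu\to0$, uniformly for $0<\eps\le\nu$,
\[
c^*(\eps,\nu)-\chyp(\nu)=(1+o(1))\big(A_0\nu^{5/4}\sqrt\eps+\sqrt2\,\eps\big).
\]
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{t.hyp}]
Dividing by $\sqrt\eps$ in Proposition \ref{p.corner} and letting $\eps\to0$ gives $A(\nu)\sim A_0\nu^{5/4}$. With Lemma \ref{l.large}, this proves (ii).

For (i), take $\eps_n\to0$ and $\nu_n\to\nu\in[0,\infty]$. There are four cases.
\begin{itemize}
\item If $0<\nu<\infty$, use Proposition \ref{p.fixed}.
\item If $\nu=\infty$, use Lemma \ref{l.large} and the bounds $A\sqrt\eps\le c^*-\chyp\le2\sqrt\eps$, which come from Corollary \ref{c.basic}.
\item If $\nu=0$ and $\eps_n\le\nu_n$, use Proposition \ref{p.corner}.
\item If $\eps_n>\nu_n$, then $A(\nu_n)\sqrt{\eps_n}=o(\eps_n)$, and Theorem \ref{t.pm} gives
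\[
c^*-\chyp=\sqrt2\,\eps_n+(B(\eps_n)-B(0))\nu_n+o(\nu_n)=(1+o(1))\sqrt2\,\eps_n .
\]
\end{itemize}

By (i) and (ii), the two-sided estimate in (iii) holds for $\eps$ up to a universal $\eps_0$. For $\eps\ge\eps_0$, Corollary \ref{c.basic} shows that $(c^*-\chyp)/\sqrt\eps$ lies between $2$ and its value at $\eps_0$. That value is at least $\gamma\sqrt{\eps_0}$.
\end{proof}

\subsection{Scales and a corrector}
For the rest of this section, $\nu\to0$ and $0<\eps\le\nu$. Set
\[
\ell=\sqrt{\eps/a},\qquad\Delta=\eps+\theta^2\ell .
\]
By Theorem \ref{t.pm} and \eqref{e.q}, $\theta\sim\sqrt{\nu/2}$ and $a\sim1/\sqrt{2\nu}$. Therefore
\begin{equation}\label{e.scales}
a\theta\to\tfrac12,\qquad\ell=o(\theta),\qquad\ell^2=o(\eps),\qquad\Delta=o(\ell),\qquad3I\theta^2\ell\sim A_0\nu^{5/4}\sqrt\eps .
\end{equation}
Let $u=\rho_\ell*u_0$ for a fixed layer $Z$, on which all constants may depend. By \eqref{e.P0},
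\begin{equation}\label{e.P1}
\rho_\ell*P_0=(Z-u)/\sqrt2+O(\sqrt\nu\,Z).
\end{equation}
Since $u\le\theta+C\ell+Cx_-$, the levels in a compact subset of $(0,1)$ lie at $x\le-\gamma$. There $\theta\rho_\ell$ and $1-Z$ tend to zero. Hence
\begin{equation}\label{e.g}
g(r)\to\sqrt2/(1-r)\qquad\text{locally uniformly in }(0,1).
\end{equation}

\begin{lemma}\label{l.stretch}
Let $\zeta\in C_c(0,1)$ with $0\le\zeta\le1$, and let $0\le\mu\le C\Delta$. Replacing $g$ by $g+\mu\zeta/f$ changes $\Phi_\eps(r)$ by
\[
\mu\Big(\frac1r\int_0^r\zeta-\zeta(r)\frac{1-r}{2r}\Big)+o(\Delta),\qquad\text{uniformly in }r\in(0,1).
\]
\end{lemma}

\begin{proof}
By \eqref{e.g}, the first term in \eqref{e.Phi} changes by $O(\eps\mu)$. The last term changes by exactly $\frac\mu r\int_0^r\zeta$. The drift decreases by
\[
\int_0^1K(X(r)-X(s))\Big(1-\exp\Big(-\frac\mu{\sqrt\nu}\Big|\int_r^s\frac\zeta f\Big|\Big)\Big)\dd s .
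\]
Suppose that $r$ lies outside a fixed compact neighborhood of the convex hull of the support of $\zeta$. Then only levels $s$ with $|X(r)-X(s)|\ge\gamma$ contribute, and the integral is $o(\mu)$. For $r$ in that neighborhood, substitute $s=r+\sqrt\nu\,t$ and use \eqref{e.g} and dominated convergence. The integral equals
\[
\mu\frac{\zeta(r)}{f(r)}\int_\R\frac{|t|}2e^{-\sqrt2|t|/(1-r)}\dd t+o(\mu)=\mu\zeta(r)\frac{1-r}{2r}+o(\mu).\qedhere
\]
\end{proof}

Let $Z_*$ solve $-Z_*'=Z_*\sqrt{2(Z_*-1-\log Z_*)}$ with $Z_*(0)=3/4$. Then $1-Z_*$ is comparable to $e^y$ on $y\le0$. Differentiation and an integration by parts give
\begin{equation}\label{e.Zstar}
-\frac{Z_*'}{Z_*}=\int_{-\infty}^y(1-Z_*),\qquad\int Z_*(1-Z_*)=I .
\end{equation}
For a layer $Z$, write $I_Z=\int Z(1-Z)$ and $\Gamma=\eps/\sqrt2+I_Z\theta^2\ell$. The number $\Gamma$ is comparable to $\Delta$.

\subsection{The lower bound in Proposition \ref{p.corner}}
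Fix $\eta\in(0,\frac12)$. Restrict $Z_*((1+\eta)y)$ to a long compact interval, divide by its value at the left end, and translate. By \eqref{e.Zstar}, this gives a compact layer $Z$ with
\[
-Z'/Z\ge(1+\eta)^2\Omega\quad\text{on }[-Y,0],\qquad I_Z\ge(1-\eta)I .
\]
We estimate \eqref{e.res}, in which the third, fourth and fifth terms are nonnegative.

On $-\ell Y<x<0$ we have $u=(1+o(1))\theta Z$, $\rho_\ell*q_+\le a\ell\Omega$ and $\eps\theta\rho_\ell=a\ell\theta\rho(y)$. Also $\rho\ge\gamma$ there. Hence, by \eqref{e.scales},
\[
\cR_{c_0}[u]\ge a\ell\theta\big(\rho-(1+o(1))Z\Omega\big)-C\ell^2\ge\gamma a\ell u .
\]
So $\Phi_\eps-c_0\ge\gamma a\ell\gg\Delta$ on the corresponding levels, while $\Phi_\eps=\infty$ inside the jump.

On $x<-\ell Y$, the first three terms in \eqref{e.res} vanish. With \eqref{e.P1}, we get
\[
\Phi_\eps-c_0\ge\frac{\Gamma-o(\Delta)}r-\frac\eps{\sqrt2}.
\]
Apply Lemma \ref{l.stretch} with $\mu=2(1-\eta)\Gamma$ and $\zeta=1$ on $[\eta/8,1-\eta/8]$. Then $\frac1r\int_0^r\zeta\ge1-\eta/(4r)$. On these levels, the new profile satisfies
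\[
\Phi_\eps-c_0\ge\frac{\Gamma-\mu/2-\eta\mu/4-o(\Delta)}r+\frac{3\mu}2-\frac\eps{\sqrt2}\ge3(1-\eta)\Gamma-\frac\eps{\sqrt2}.
\]
The same bound holds on the other levels, where $\Phi_\eps$ has changed by $O(\Delta)$. By Lemma \ref{l.minmax}(i), it is a lower bound for $c^*-c_0$. Since $\eta$ is arbitrary,
\[
c^*-c_0\ge\sqrt2\,\eps+3I\theta^2\ell-o(\Delta).
\]

\subsection{The upper bound in Proposition \ref{p.corner}}
Fix $\eta\in(0,\frac12)$. Let $Z(y)=Z_*(y/(1+\eta))$ for $y\le Y$, and continue $Z$ to $y\ge Y$ as a $C^1$ function with $Z'/Z$ constant. Choose $Y>0$ so large that $I_Z\le(1+2\eta)I$. This is an exponential layer. With $\bar\Omega(y)=\Omega(\min\{y,Y\})$, \eqref{e.Zstar} gives $\rho=(1+\eta)^{-2}Z\bar\Omega$.

\smallskip\noindent\textbf{Step one: the residual.}
We have $q_+\ge a(x_+-x_+^2/\sqrt\nu)$, and $\rho*(t_+^2)\le C\Omega$ on $y\le Y$. Since $q_+$ is nondecreasing and $\ell=o(\sqrt\nu)$, it follows that $\rho_\ell*q_+\ge(1-o(1))a\ell\bar\Omega$ on $\R$. Using $\theta Z\le u$, we see that the first two terms in \eqref{e.res} sum to at most $-\eta a\ell u\bar\Omega$.

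The third term is at most $\theta\ell(1-Z)\int_y^\infty Z$. For $y\ge-\sqrt a$, this is bounded by
\[
C\ell u(1+y_-)\bar\Omega\le\tfrac\eta2a\ell u\bar\Omega .
\]
For $y<-\sqrt a$, it is bounded by $C\theta\ell|y|e^{-|y|/2}=o(\theta^2\ell)$. With \eqref{e.P1}, we obtain
\[
\cR_{c_0}[u]\le-\frac\eta2a\ell u\bar\Omega+\theta^2\ell\int_y^\infty Z(1-Z)+\frac\eps{\sqrt2}(Z-u)+o(\Delta Z).
\]
Now $\int_y^\infty Z(1-Z)\le CZ$ and $Z/u\le2/(u+\theta)$. Also $\Delta/\theta=o(a\ell)$ by \eqref{e.scales}. We conclude that
\begin{align}
\Phi_\eps-c_0&\le\frac{\Gamma+o(\Delta)}r-\frac\eps{\sqrt2}&&\text{for all }r,\label{e.u1}\\
\Phi_\eps-c_0&\le\frac{C\Delta}{r+\theta}&&\text{for all }r,\label{e.u2}\\
\Phi_\eps-c_0&\le-\gamma a\ell&&\text{if }X(r)\ge0.\label{e.u3}
\end{align}

\smallskip\noindent\textbf{Step two: the corrector.}
Let $\mu=2(1+\eta)\Gamma$. Let $\Lambda$ be large and $\tau\in(0,\frac18)$ small; both are fixed below. Take $\zeta=1$ on $[\tau,1-\tau]$, and replace $g$ by
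\[
g^\sharp=g+\frac{\mu\zeta}f+\frac{\Lambda\mu}r\mathbf 1_{\{r<2\tau\}} .
\]
Write $\Phi_\eps^\sharp$ for the corresponding function \eqref{e.Phi}. Each added term decreases the first two terms in \eqref{e.Phi}. Together they increase the last one by at most $\mu+\Lambda\mu\min\{1,2\tau/r\}$.

Let $r\le\tau$. If $X(r)\ge0$, then $\Phi_\eps^\sharp\le c_0$ by \eqref{e.u3}. Suppose that $X(r)<0$, and consider the intervals
\[
[X(r)-\sqrt\nu,X(r)]\qquad\text{and}\qquad[X(r)-2\sqrt\nu,X(r)-\sqrt\nu].
\]
On both, $r\le u\le r+C\sqrt\nu<2\tau$, because $u-\theta Z$ is uniformly Lipschitz. On both, $Z\ge3/4$, so $P\ge1/8$ by \eqref{e.P1}. Each interval therefore carries a set of levels of measure at least $\sqrt\nu/8$.

The last term in $g^\sharp$ thus increases the distance from level $r$ to each level in the second interval by at least $\Lambda\mu\sqrt\nu/(8(r+C\sqrt\nu))$. Since $\mu=o(\sqrt\nu)$, the drift at level $r$ drops by at least
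\[
\frac{\sqrt\nu}8K(2\sqrt\nu)\Big(1-\exp\Big(-\frac{\Lambda\mu}{8(r+C\sqrt\nu)}\Big)\Big)\ge\frac{\gamma\Lambda\mu}{r+\theta},
\]
with $\gamma$ independent of $\Lambda$ and $\tau$. By \eqref{e.u2},
\[
\Phi_\eps^\sharp-c_0\le\frac{C\Delta-\gamma\Lambda\mu}{r+\theta}+(1+\Lambda)\mu .
\]
Fix $\Lambda$ so that $C\Delta\le\gamma\Lambda\mu/2$. Then fix $\tau\le\eta$ so small that the right side is negative for $r\le\tau$ and small $\nu$, and so that $2\Lambda\tau\mu\le\eta\Gamma/2$.

Let $r>\tau$. By \eqref{e.u1}, Lemma \ref{l.stretch} and the bound $(1-\zeta)(1-r)/(2r)\le\tau$,
\[
\Phi_\eps^\sharp-c_0\le\frac{\Gamma-\mu/2+2\Lambda\tau\mu+o(\Delta)}r+\frac{3\mu}2+\tau\mu-\frac\eps{\sqrt2}\le(3+2\eta)(1+\eta)\Gamma-\frac\eps{\sqrt2}.
\]
By Lemma \ref{l.minmax}(ii), the last expression is an upper bound for $c^*-c_0$. Since $\eta$ is arbitrary,
\[
c^*-c_0\le\sqrt2\,\eps+3I\theta^2\ell+o(\Delta).
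\]
With the lower bound and \eqref{e.scales}, this proves Proposition \ref{p.corner}. \qed

\section{Proofs of technical lemmas}\label{s.tech}

\subsection{The minimal wave: Proposition \ref{p.minimal}}
The proof has three steps.

\smallskip\noindent\textbf{Step one: the slab problem.}
Let $\delta=\nu/(2+2\nu)$ and $C_1=K(0)+\eps+1+1/\nu$. Take $L>\pi\sqrt{2\eps}$ with $e^{-L}<\delta$. Consider the closed convex set of continuous nonincreasing functions $\bar u$ that equal $1$ on $x\le-L$ and $0$ on $x\ge L$. For such $\bar u$, let $v=K*\bar u$, so that $0<b\le K(0)$.

Given $v$ and $c$, consider \eqref{e.tw2} on $(-L,L)$ with $u(-L)=1$ and $u(L)=0$. This is a local equation for $u$ with a strictly concave nonlinearity. It has a unique solution with $0\le u\le1$, and it obeys the comparison principle.

The solution is nonincreasing. Otherwise it would have a local minimum $x_1$ and a later local maximum $x_2$ with $u(x_1)<u(x_2)$. Since $v$ decreases, this contradicts $h(x_1)\le0\le h(x_2)$. By comparison, $u(0)$ is then continuous and strictly decreasing in $c$.

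For $c=C_1$, the function $e^{-(x+L)}$ is a supersolution of the local equation, so $u(0)<\delta$. For $c=0$ we have $u(0)>\delta$. Indeed, otherwise $u>0$ and $\eps u''+u/2\le0$ on $(0,L)$, which is impossible because $L>\pi\sqrt{2\eps}$. So exactly one $c\in(0,C_1)$ gives $u(0)=\delta$.

The resulting map $\bar u\mapsto u$ is continuous and compact. By Schauder's theorem it has a fixed point $u_L$, with some speed $c_L$. Along a sequence $L\to\infty$, the pair $(c_L,u_L)$ converges locally in $C^2$ to a pair $(c,u)$. The limit is monotone, $u(0)=\delta$, and its limits at $\pm\infty$ are zeros of $f$. Hence it is a wave.

\smallskip\noindent\textbf{Step two: minimality.}
On $(-L,L)$, the residual $\cR_{c_L}[u_L]$ is constant and equal to $\eps P_L(L^-)\ge0$. It vanishes on $x>L$. On $x<-L$ it is at least $-\eta_L$, where
\[
\eta_L=\eps P_L(-L^+)+b_L(-L).
\]
We have $u_L(-L/2)\to1$, and $u_L''$ is bounded on $(-L,L)$ uniformly in $L$. Hence $\eta_L\to0$.

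Thus $u_L$ is a subsolution with speed $c_L-\eta_L$. By Lemma \ref{l.comp}, $c$ is at most the speed of any supersolution. Every wave is a supersolution by Lemma \ref{l.mono}, so $c=c^*$. The claim about subsolutions follows from Lemma \ref{l.comp} with $u_2=u$.

\smallskip\noindent\textbf{Step three: decay.}
Both for $u$ and for $u_L$, the ratio $\phi=P/u$ solves
\[
\eps\phi'=\eps\phi^2-(c-b)\phi+h,
\]
with $c_L$ in place of $c$ for $u_L$. For large $x$, the functions $b$ and $h-1$ are small, uniformly in large $L$.

If $c<2\sqrt\eps$, then $\phi'\ge\gamma$ for large $x$, which contradicts $\phi\le c/\eps$. If $c=2\sqrt\eps$ and $\lambda<\lambda_+$, then $\phi'\ge\gamma$ whenever $\phi\le\lambda$ and $x$ is large. So eventually $\phi>\lambda$.

If $c>2\sqrt\eps$ and $\lambda\in(\lambda_-,\lambda_+)$, there is $x_0$, independent of large $L$, such that $\phi_L'<0$ wherever $\phi_L=\lambda$ and $x\ge x_0$. Since $\phi_L\to\infty$ as $x\to L$, we get $\phi_L\ge\lambda$ on $[x_0,L)$. This inequality passes to the limit. \qed

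\subsection{The sharp wave: Lemma \ref{l.sharp}}
We drop the index $0$ from all functions and work on $x<0$. Let $k=1+1/\nu$. By Theorem \ref{t.pm} and (H2), $c_0$ is bounded above and below in terms of an upper bound for $\nu$.

Since $u$ decreases, $q=J/u\le|x|$, and so $b\ge c_0-|x|$. By Lemma \ref{l.mono}, $v\le u+c_0\sqrt\nu=u+v(0)\le2u$. For $|x|\le c_0$ we have $v\ge c_0|x|/2$. Therefore
\begin{equation}\label{e.ulower}
u\ge\tfrac14c_0\min\{|x|,c_0\}\ge\tfrac14c_0q .
\end{equation}
Equation \eqref{e.tw2} reads $qP=uh$. So $h>0$ and $h'=-b/\nu+kuh/q$, with $h(0^-)=0$. Hence
\[
h(x)=\frac1\nu\int_x^0b(y)\exp\Big(-\int_x^y\frac{ku}q\Big)\dd y .
\]
On $(x,0)$ we have $u/q\ge c_0/4$ and $u/q\ge\theta/|x|$. These two bounds give
\begin{equation}\label{e.h}
h\le\min\{4,\ c_0|x|/\theta\}.
\end{equation}
Since $q'=v''=h-(1-u)$, it follows that $|q'|\le4$.

Let $x_1=\min\{c_0,1/(4c_0)\}$. On $(-x_1,0)$ we have $v\le v(0)+c_0|x|$, where $v(0)\le1/2$. Since $h>0$, this gives $u\le\theta+c_0|x|$ and $1-u\ge1/(4+4\nu)$. With \eqref{e.ulower}, $u$ is comparable to $\theta+|x|$ on this interval. So $q=J/u\ge\gamma|x|$ there, and \eqref{e.h} gives
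\[
P=\frac{uh}q\le C\,\frac{\theta+|x|}{|x|}\min\Big\{1,\frac{|x|}\theta\Big\}\le C .
\]
For $x\le-x_1$ we have $q\ge J(-x_1)\ge\gamma$, so $P\le C$ there as well.

Now let $\nu\to0$. We have $|u-v|\le4\nu$ and $c_0=1/\sqrt2+O(\nu)$. So \eqref{e.D} gives $D=O(\nu)$, that is, $J=u^2/\sqrt2+O(\nu)$. Since $u\ge\theta\ge\gamma\sqrt\nu$,
\[
b=c_0-J/u=(1-u)/\sqrt2+O(\sqrt\nu).
\]
Differentiating $qP=uh$ gives
\[
(P-b)'=\frac u{\nu q}\,(P-b+e),\qquad e=\frac\nu u\big(P(1-2h)+qq'\big)=O(\sqrt\nu).
\]
The function $u/q\ge\theta/|x|$ is not integrable at $0$. If $|P-b|>\sup|e|$ at some point, then $P-b$ would be unbounded as $x\to0^-$, which it is not. So $P-b=O(\sqrt\nu)$, and \eqref{e.P0} follows. \qed

\subsection{The inner problem: Lemma \ref{l.inner}}
For $\Lambda\ge0$, solve \eqref{e.inner} backward from $Z(0)=\delta$, $Z'(0)=-\Lambda\delta$ and $\omega(0)=\Lambda$. Differentiation confirms the first integrals
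\begin{equation}\label{e.first}
-Z'+\int_y^0Z(1-\theta Z)=\omega Z,\qquad\omega=\Lambda-a\int_y^0(1-Z)+(1-\theta)\int_y^0Z .
\end{equation}
We follow the solution as long as $Z'<0$ and $Z<1$. It cannot blow up in this region.

By uniqueness for the ODE, the solution cannot reach $Z=1$ with $Z'=0$. If $Z'=0$ while $Z<1$, then $Z''<0$. Both ways of leaving the region are thus transversal, and they occur for disjoint open sets of $\Lambda>0$.

For small $\Lambda$, the derivative $Z'$ vanishes first, because $Z''(0)<0$ when $\Lambda=0$. For large $\Lambda$, \eqref{e.first} gives $-Z'\ge(\Lambda-a-1)Z$ on $[-1,0]$ until the solution leaves the region. So $Z$ reaches $1$ first. By connectedness, there is $\Lambda=\Lambda_\delta>0$ for which the solution stays in the region for all $y\le0$.

Eliminating $\omega$ from \eqref{e.first}, we get
\[
0<-\frac{Z'}Z=\Lambda-a\int_y^0(1-Z)-(1-\theta)\frac{1-Z}Z\int_y^0Z-\frac\theta Z\int_y^0Z(1-Z).
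\]
Hence $\int_{-\infty}^0(1-Z)\le\Lambda/a$. By monotonicity, $|y|(1-Z(y))\to0$ as $y\to-\infty$. The same identity says that $\cI[Z]$ is constant on $(-\infty,0)$. It also shows that $Z'$ has a limit at $-\infty$, which must be zero. So the constant value of $\cI[Z]$ is $W_\delta$.

The identity further gives $Z\le\delta e^{\Lambda|y|}$. Therefore $\Lambda/a\ge\frac1{2\Lambda}\log\frac1{2\delta}$, and $\Lambda_\delta\to\infty$ as $\delta\to0$.

Finally, the truncation leaves $Z'/Z$ unchanged on $(-Y,0)$, and $Z\ge\delta$ there. It changes the other terms of $\cI[Z]$, as well as $\int Z(1-Z)$, by at most
\[
C\Big((1+Y)\big(1-Z(-Y)\big)+\int_{-\infty}^{-Y}(1-Z)\Big).
\]
This tends to zero as $Y\to\infty$. \qed

\end{document}
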